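\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true, unicode]{hyperref}

\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Kcal}{{\mathcal K}}
\newcommand{\Mcal}{{\mathcal M}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\Vcal}{{\mathcal V}}

\renewcommand{\Pr}{\mathrm{Pr}}
\newcommand{\Corr}{\mathrm{Corr}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
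\DeclareMathOperator{\PSh}{PSh}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{remark}[subsection]{Remark}

\title{Categorification by extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stefanich's theorem that a presentable six-functor formalism extends to a compatible sequence of representations of the higher categories of correspondences. The $n$-th target is the category of modules over a commutative algebra in the free cocompletion of the $(\infty,n)$-category of correspondences. The first algebra is the six-functor formalism itself, and each later one is a single pushout built from the preceding target.
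\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Ccal$ be a small $\infty$-category with finite limits, and let $\Sh$ be a presentable six-functor formalism on $\Ccal$: a lax symmetric monoidal functor from the $\infty$-category $\Corr(\Ccal)$ of spans in $\Ccal$ to the $\infty$-category $\Pr$ of presentable $\infty$-categories. The exterior products
\[
\Sh(X) \otimes \Sh(Y) \rightarrow \Sh(X \times Y)
\]
are usually not equivalences. This is an obstacle whenever a symmetric monoidal functor is called for, as in topological field theory. The standard remedy is to change the target: $\Sh$ lifts to a symmetric monoidal functor into its $(\infty,2)$-category of kernels, from which it is recovered by taking maps out of the unit (see \cite{HM, ScholzeSix}). Stefanich \cite{St} proved that this lift is the first stage of an infinite tower, and used the tower to attach extended topological field theories to the objects of $\Ccal$.

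In this note we give a short proof of his theorem. Once the first stage is in place, the rest of the tower exists for a reason unrelated to geometry: for any small symmetric monoidal higher category $\Kcal$, every representation of $\End_\Kcal(1)$ extends to a representation of $\Kcal$.

\subsection*{The categorification theorem}

Write $n\Corr(\Ccal)$ for the symmetric monoidal $(\infty,n)$-category of iterated spans in $\Ccal$ \cite{Haugseng, HSTI}. Apart from its smallness, we need only two of its basic properties:
\begin{itemize}
\item Every object of $1\Corr(\Ccal) = \Corr(\Ccal)$ is dualizable.
\item For $n \geq 2$ there is a symmetric monoidal equivalence $\End_{n\Corr(\Ccal)}(1) = (n-1)\Corr(\Ccal)$.
\end{itemize}
The targets in the tower are presentable higher categories in the sense of \cite{Pres}, whose definition is recalled in \ref{conventions}. We write $n\Pr$ for the totality of presentable $(\infty,n)$-categories.

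\begin{theorem}[\cite{St} theorem 1.5]\label{main}
Let $\Ccal$ be a small $\infty$-category with finite limits and $\Sh: \Corr(\Ccal) \rightarrow \Pr$ a lax symmetric monoidal functor. For each $n \geq 1$ there are a presentable symmetric monoidal $(\infty,n+1)$-category $n\Pr_{\Sh}$ and a symmetric monoidal functor
\[
n\Sh^\sharp: n\Corr(\Ccal) \rightarrow n\Pr_{\Sh}
\]
such that the following hold:
\begin{enumerate}[\normalfont (1)]
\item There is an equivalence of lax symmetric monoidal functors $\Sh = \Hom_{1\Pr_{\Sh}}(1, 1\Sh^\sharp(-))$.
\item For $n \geq 2$ there is an equivalence of presentable symmetric monoidal $(\infty,n)$-categories $\End_{n\Pr_{\Sh}}(1) = (n-1)\Pr_{\Sh}$. It identifies the symmetric monoidal functor induced by $n\Sh^\sharp$ on endomorphisms of the unit with $(n-1)\Sh^\sharp$.
\item For $n \geq 2$ and $X$ in $\Ccal$, the $(\infty,n)$-category $\Hom_{n\Pr_{\Sh}}(1, n\Sh^\sharp(X))$ is generated under colimits by the objects $n\Sh^\sharp(s)$, where $s$ runs over the morphisms $1 \rightarrow X$ in $n\Corr(\Ccal)$.
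\item The unit map $n\Pr \rightarrow n\Pr_{\Sh}$ has a colimit preserving right adjoint $\Gamma$.
\end{enumerate}
\end{theorem}

The smallness of $\Ccal$ is implicit in \cite{St}. As there, colimits in higher categories are weighted, so that they include tensors. Remark \ref{remark weights} shows that tensors with the arrow $[1]$ suffice in (3), and that the theorem would be false without them.

\subsection*{Categorification as extension of scalars}

The idea of the proof is visible in ordinary algebra. Let $\Kcal$ be an ordinary symmetric monoidal category, and let $\End_\Kcal(1) \rightarrow A$ be a multiplicative map to a commutative ring. The abelian groups
\[
\mathbb{Z}[\Hom_\Kcal(X,Y)] \otimes_{\mathbb{Z}[\End_\Kcal(1)]} A
\]
are the Homs of a linear symmetric monoidal category which receives a functor from $\Kcal$, and whose unit has endomorphism ring $A$. This classical device is how the circle is given a numerical value in the Brauer category and in Deligne's interpolation categories \cite{Deligne}.

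We do the same, with the free cocompletion $L$ in place of $\mathbb{Z}[-]$. Our targets are
\[
n\Pr_{\Sh} = \Mod_{R_n}\big(L(n\Corr(\Ccal))\big)
\]
for the following commutative algebras $R_n$:
\begin{itemize}
\item $R_1$ is $\Sh$ itself, regarded as an algebra for Day convolution.
\item For $n \geq 2$, the endomorphisms of the unit of $L(n\Corr(\Ccal))$ are $L((n-1)\Corr(\Ccal))$. We extend scalars along the previous stage:
\[
R_n = 1 \otimes_{L((n-1)\Corr(\Ccal))} (n-1)\Pr_{\Sh}.
\]
\end{itemize}
On a free cocompletion the functor $\Hom(1,-)$ commutes with colimits and tensors, so it can be moved inside this tensor product. That one computation gives both (2) and (3).

The proof in \cite{St} is organized around an enrichment of $n\Corr(\Ccal)$ over $\Corr(\Ccal)$. To obtain it, one identifies $n$-categories enriched in $A$-modules with modules over $B^nA$, relates closed modules to enriched categories compatibly with tensor products, and checks that $n\Corr(\Ccal)$ is closed. The enrichment is then transported along $\Sh$, and colimits are added at the end. Of these steps we keep only the addition of colimits. Section \ref{section cocompletion} spells out that step, which \cite{St} takes as known. The two propositions of section \ref{section scalars} replace everything else.

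One can also approach the tower by iterating the kernel construction, since categories of kernels again form a three-functor formalism (\cite{HM} theorem 4.2.4, see also \cite{RC} section 2.1). This gives functors on $\Corr(\Ccal)$, which must still be extended to $n\Corr(\Ccal)$. For us $n\Sh^\sharp$ is a Yoneda functor followed by a free module functor, so no universal property or unfolding of $n\Corr(\Ccal)$, such as those of \cite{HSTI, HN}, is needed.

The first stage of our construction is not new. It is the presentable category of kernels of \cite{ScholzeSix}, and its description by Day convolution appears in Aoki's work (\cite{AokiMotives} definition 2.5). Towers of presentable higher categories are studied as categorical spectra in \cite{AokiLimits}, and as Stefanich rings in the theory of Gestalten of Scholze and Stefanich \cite{Gestalten}, which we know only from secondary accounts. In that language our inductive step is a base change performed one level at a time. We claim no novelty for this operation, only for its use in reducing theorem \ref{main} to the case $n = 1$.

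\subsection{Conventions and notation}\label{conventions}

From now on we say category and $n$-category for $\infty$-category and $(\infty,n)$-category. Mapping anima are denoted $\Map$, enriched Homs are denoted $\Hom$, and $\Omega$ stands for endomorphisms of the unit. Change of enrichment along $F$ is denoted $F_!$. We call the left adjoint of a lax symmetric monoidal functor \emph{symmetric monoidal} if its oplax structure maps are invertible. Such adjunctions compose, and they induce adjunctions on commutative algebras (\cite{HA} section 7.3.2).

We recall the definition of presentable higher categories from \cite{Pres} section 5 (see also \cite{AokiLimits} section 2). Fix a small and a large universe, and let $\kappa$ be the least cardinal which is not small. Let $0\Pr \subset \Vcal_0$ be the categories of small and of large anima. Inductively:
\begin{itemize}
\item $\Vcal_{n+1}$ is the symmetric monoidal category of $n\Pr$-modules in the category of large categories with small colimits.
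\item $(n+1)\Pr$ is the full subcategory of $\kappa$-compact objects of $\Vcal_{n+1}$.
\end{itemize}
One has $1\Pr = \Pr$. The subcategory $n\Pr$ of $\Vcal_n$ is closed under small colimits and finite tensor products, and $\Vcal_n = \Ind_\kappa(n\Pr)$ is presentable in the large universe. In $\Vcal_{n+1}$, $\kappa$-filtered colimits are computed on underlying categories.

The functor $\Ind_\kappa$ identifies $\Vcal_{n+1}$, with its tensor product, with the category of $\Vcal_n$-modules in $\kappa$-compactly generated categories. Each $\Mcal$ in $\Vcal_{n+1}$ therefore underlies a $\Vcal_n$-enriched category $\theta(\Mcal)$, whose Homs are determined by
\[
\Map_{\Vcal_n}(v, \Hom_\Mcal(x,x')) = \Map_\Mcal(v \otimes x, x') \qquad (v \in n\Pr).
\]
The large $n$-category underlying an object of $\Vcal_n$ is given by a lax symmetric monoidal functor $\psi_n$, where $\psi_0 = \id$ and $\psi_{n+1} = (\psi_n)_! \circ \theta$. A functor from an $n$-category to an object $\Mcal$ of $\Vcal_n$ means a functor to $\psi_n(\Mcal)$. A presentable symmetric monoidal $n$-category is a commutative algebra in $n\Pr$. If $\Ucal$ is a commutative algebra in $\Vcal_{n+1}$, then $\Omega\,\Ucal$ is a commutative algebra in $\Vcal_n$, and $\Omega \psi_{n+1}(\Ucal) = \psi_n(\Omega\,\Ucal)$ naturally in $\Ucal$.

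\section{Cocompletion of \texorpdfstring{$n$}{n}-categories}\label{section cocompletion}

A small $n$-category freely generates a presentable one, obtained by taking enriched presheaves in each dimension in turn. This section records the properties of that operation. Nothing in it concerns correspondences or sheaves.

\begin{definition}
Let $\Mcal$ be an object of $\Vcal_{n+1}$. A family of objects \emph{generates} $\Mcal$ if its closure under small colimits and the action of $n\Pr$ is all of $\Mcal$. An object $x$ is \emph{atomic} if $\Hom_\Mcal(x,-)$ takes values in $n\Pr$, preserves small colimits, and preserves the action. The last condition means that $v \otimes \Hom_\Mcal(x,x') \rightarrow \Hom_\Mcal(x, v \otimes x')$ is an equivalence for all $v$ in $n\Pr$ and $x'$ in $\Mcal$.
\end{definition}

We will use the basic theory of enriched presheaves, in the following form.

\begin{theorem}[Hinich, Heine, Reutter--Zetto]\label{theorem presheaves}
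Let $\Vcal$ be a presentable symmetric monoidal category. Every small $\Vcal$-enriched category $\Ecal$ embeds fully faithfully in a presentable $\Vcal$-module $\PSh(\Ecal)$, with the following properties:
\begin{enumerate}[\normalfont (a)]
\item For every presentable $\Vcal$-module $\Ncal$, restriction identifies colimit preserving $\Vcal$-linear functors $\PSh(\Ecal) \rightarrow \Ncal$ with enriched functors $j: \Ecal \rightarrow \Ncal$.
\item The extension of $j$ is an equivalence if and only if $j$ is fully faithful, its image generates $\Ncal$ under colimits and the action of $\Vcal$, and each functor $\Hom_\Ncal(j(x),-)$ preserves colimits and the action of $\Vcal$.
\item The functors $\PSh(\Ecal \otimes \Ecal') \rightarrow \PSh(\Ecal) \otimes_\Vcal \PSh(\Ecal')$ and $\PSh(1) \rightarrow \Vcal$ given by {\normalfont (a)} are equivalences.
\end{enumerate}
\end{theorem}

The embedding is constructed in \cite{HinichYoneda}. For (a) see \cite{HinichColimits} or \cite{Heine} theorem 5.1, for (b) see \cite{RZ} theorem A, and for (c) see \cite{HeineWeighted} or \cite{RZ} corollary E.

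\begin{notation}\label{notation P}
We apply theorem \ref{theorem presheaves} in the large universe, with $\Vcal = \Vcal_n$. Let $P(\Ecal)$ be the closure of $\Ecal$ in $\PSh(\Ecal)$ under small colimits and the action of $n\Pr$. By (b), the objects $v \otimes x$ with $v$ in $n\Pr$ and $x$ in $\Ecal$ are $\kappa$-compact and generate $\PSh(\Ecal)$ under large colimits. Thus $P(\Ecal)$ is an object of $\Vcal_{n+1}$ with $\Ind_\kappa P(\Ecal) = \PSh(\Ecal)$. Now (a) says that $P$ is left adjoint to $\theta$, and (c) says that this left adjoint is symmetric monoidal.
\end{notation}

\begin{proposition}\label{proposition size}
If an object $\Mcal$ of $\Vcal_{n+1}$ is generated by a small set $S$ of atomic objects, then it belongs to $(n+1)\Pr$.
\end{proposition}
\begin{proof}
Let $\Ecal$ be the full subcategory of $\theta(\Mcal)$ on $S$. For $x$ in $S$, the functor $\Hom(x,-)$ on $\Ind_\kappa \Mcal$ is the $\Ind_\kappa$-extension of $\Hom_\Mcal(x,-)$, so it preserves large colimits and the action of $\Vcal_n$. Hence $\Mcal = P(\Ecal)$ by theorem \ref{theorem presheaves}(b).

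The monadic bar resolution presents $\Ecal$ as a geometric realization of free enriched categories on graphs $G$ with vertex set $S$ and edge objects $G(s,t)$ in $n\Pr$. As $P$ preserves colimits, it is enough to show that $P(\Ecal)$ is $\kappa$-compact when $\Ecal$ is free on such a graph. In that case a map $P(\Ecal) \rightarrow \Ncal$ consists of objects $x_s$ of $\Ncal$ and morphisms $G(s,t) \otimes x_s \rightarrow x_t$. The anima of such data is a small limit of copies of the anima of objects and of arrows of $\Ncal$. It therefore commutes with $\kappa$-filtered colimits in $\Ncal$.
\end{proof}

\begin{proposition}\label{proposition free}
For each $n \geq 0$ the functor $\psi_n$ has a symmetric monoidal left adjoint $L_n$, which sends small $n$-categories into $n\Pr$. Let $\Kcal$ be a small $(n+1)$-category and $y: \Kcal \rightarrow L_{n+1}\Kcal$ the unit of the adjunction. Then the objects $y(X)$ are atomic and generate $L_{n+1}\Kcal$, and $y$ induces equivalences
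\[
L_n \Hom_\Kcal(X,Y) = \Hom_{L_{n+1}\Kcal}(y(X), y(Y)).
\]
\end{proposition}
\begin{proof}
Take $L_0 = \id$, and suppose that $L_n$ is given. Applying $L_n$ to Homs gives a symmetric monoidal left adjoint $(L_n)_!$ to $(\psi_n)_!$ (see \cite{GH} section 5.7). Hence $L_{n+1} = P \circ (L_n)_!$ is a symmetric monoidal left adjoint to $\psi_{n+1}$. The objects $y(X)$ generate by the definition of $P$, and the displayed formula is the full faithfulness in theorem \ref{theorem presheaves}.

For small $\Kcal$ the displayed Homs lie in $n\Pr$ by induction. Since $\Hom(y(X),-)$ preserves colimits and the action, it then sends all of $L_{n+1}\Kcal$ into $n\Pr$. So $y(X)$ is atomic, and $L_{n+1}\Kcal$ is presentable by proposition \ref{proposition size}.
\end{proof}

\begin{notation}\label{notation gamma}
Let $\Ucal$ be a commutative algebra in $\Vcal_{n+1}$ whose unit object is atomic. We write $u: n\Pr \rightarrow \Ucal$ for the unit map and $\Gamma = \Hom_\Ucal(1,-)$. Then $\Gamma$ is a colimit preserving $n\Pr$-linear right adjoint to $u$. As a right adjoint it is lax symmetric monoidal, and $\Gamma(1)$ is the commutative algebra $\Omega\,\Ucal$.
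\end{notation}

If $\Kcal$ is a small symmetric monoidal $(n+1)$-category, then proposition \ref{proposition free} makes $L_{n+1}\Kcal$ a commutative algebra with atomic unit, and $y$ a symmetric monoidal functor.

\begin{corollary}\label{corollary modules}
Let $\Kcal$ be a small symmetric monoidal $(n+1)$-category, and let $R$ be a commutative algebra in $\Ucal = L_{n+1}\Kcal$. Then $\Mod_R(\Ucal)$ is a presentable symmetric monoidal $(n+1)$-category with atomic unit. It is generated by the image of the symmetric monoidal functor
\[
y_R = y(-) \otimes R: \Kcal \rightarrow \Mod_R(\Ucal).
\]
Its lax symmetric monoidal functor $\Gamma$ is computed on underlying objects of $\Ucal$. In particular, the map $\Omega\,\Ucal \rightarrow \Omega \Mod_R(\Ucal)$ induced by $- \otimes R$ is the map of commutative algebras $\Gamma(1) \rightarrow \Gamma(R)$.
\end{corollary}
\begin{proof}
The functor $- \otimes R: \Ucal \rightarrow \Mod_R(\Ucal)$ is a map of commutative algebras in $\Vcal_{n+1}$. Its right adjoint is the forgetful functor, which preserves small colimits and the action. This gives the claims about $\Gamma$. It also shows that $y_R(X)$ is atomic, because $\Hom(y_R(X), M) = \Hom_\Ucal(y(X), M)$. These objects generate, since every module is a geometric realization of free modules. Presentability follows from proposition \ref{proposition size}.
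\end{proof}

\section{Extension of scalars}\label{section scalars}

By corollary \ref{corollary modules}, every commutative algebra in the cocompletion of $\Kcal$ yields a representation of $\Kcal$. It remains to choose the algebras. We begin with the one for the first stage.

\begin{proposition}\label{proposition base}
Let $\Kcal$ be a small symmetric monoidal category in which every object is dualizable, and let $D: \Kcal \rightarrow \Pr$ be a lax symmetric monoidal functor. Then there is a commutative algebra $R$ in $L_2\Kcal$ with $\Gamma(y_R(-)) = D$ as lax symmetric monoidal functors.
\end{proposition}
\begin{proof}
Set $\Ucal = L_2\Kcal$. Since $\Kcal$ is a $1$-category, a functor $\Kcal \rightarrow \psi_2(\Mcal)$ is the same as a functor to the category $\Mcal$. Hence $\Ucal = L_1\Kcal \otimes \Pr = \Fun(\Kcal^{\op}, \Pr)$, with $\Hom_\Ucal(y(Z), G) = G(Z)$.

Equip $\Fun(\Kcal, \Pr)$ with Day convolution, so that $D$ is a commutative algebra in it. By the universal property of Day convolution (\cite{HA} section 2.2.6), the lax symmetric monoidal functor $(G, X) \mapsto \Gamma(y(X) \otimes G)$ on $\Ucal \times \Kcal$ determines a lax symmetric monoidal functor
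\[
\Phi: \Ucal \rightarrow \Fun(\Kcal, \Pr), \qquad \Phi(G) = \Gamma(y(-) \otimes G).
\]
It suffices to show that $\Phi$ is a symmetric monoidal equivalence, for we may then take $R = \Phi^{-1}(D)$.

By duality $\Phi(G)(X) = \Hom_\Ucal(y(X^\vee), G) = G(X^\vee)$, so $\Phi$ is an equivalence of categories. For $v$ in $\Pr$ it sends $v \otimes y(Z)$ to $v \otimes \Map_\Kcal(1, - \otimes Z)$, and in particular it preserves the unit. The functor $\Map_\Kcal(1, - \otimes Z)$ is corepresented by $Z^\vee$, with the coevaluation as universal element. A Day convolution of corepresentables is corepresented by the tensor product, and a tensor product of coevaluations is a coevaluation. So $\Phi(G) \otimes \Phi(G') \rightarrow \Phi(G \otimes G')$ is an equivalence when $G$ and $G'$ have the form $v \otimes y(Z)$. Both sides preserve small colimits in each variable, so it is always an equivalence.
\end{proof}

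The next proposition is the inductive step. It assumes nothing about duals or adjoints in $\Kcal$.

\begin{proposition}\label{proposition step}
Let $n \geq 1$. Let $\Kcal$ be a small symmetric monoidal $(n+1)$-category, $\Acal$ a presentable symmetric monoidal $n$-category, and $F: \Omega\Kcal \rightarrow \Acal$ a symmetric monoidal functor. Then there is a commutative algebra $R$ in $\Ucal = L_{n+1}\Kcal$ with the following properties:
\begin{enumerate}[\normalfont (i)]
\item There is an equivalence of commutative algebras $e: \Acal \rightarrow \Omega\Mod_R(\Ucal)$ such that $\Omega y_R = e \circ F$ as symmetric monoidal functors.
\item Suppose that the image of $F$ generates $\Acal$. Then for every $X$ in $\Kcal$, the objects $y_R(s)$, with $s: 1 \rightarrow X$ a morphism of $\Kcal$, generate $\Gamma(y_R(X))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $\Ocal = \Omega\,\Ucal = \Gamma(1)$. The symmetric monoidal functor $\Omega y: \Omega\Kcal \rightarrow \Ocal$ corresponds to a map of commutative algebras $L_n\Omega\Kcal \rightarrow \Ocal$, which is an equivalence by proposition \ref{proposition free}. Hence $F = f \circ \Omega y$ for a map $f: \Ocal \rightarrow \Acal$ of commutative algebras in $n\Pr$. Define $R$ as the following pushout of commutative algebras in $\Ucal$:
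\[
\begin{tikzcd}
u(\Ocal) \arrow{r}{u(f)} \arrow{d}[swap]{\text{counit}} & u(\Acal) \arrow{d} \\
1 \arrow{r} & R.
\end{tikzcd}
\]
Transposing the square along $u \dashv \Gamma$ gives a map of commutative algebras $e: \Acal \rightarrow \Gamma(R)$, together with an identification of $e \circ f$ with $\Gamma(1) \rightarrow \Gamma(R)$. By corollary \ref{corollary modules} we have $\Gamma(R) = \Omega\Mod_R(\Ucal)$ and
\[
\Omega y_R = e \circ f \circ \Omega y = e \circ F.
\]

For $x$ in $\Ucal$, the object $x \otimes R = x \otimes_{u(\Ocal)} u(\Acal)$ is the geometric realization of a bar construction. The unit of $u \dashv \Gamma$ and the lax monoidal structure of $\Gamma$ give a map of simplicial objects
\[
\Gamma(x) \otimes \Ocal^{\otimes \bullet} \otimes \Acal \rightarrow \Gamma\big(x \otimes u(\Ocal)^{\otimes \bullet} \otimes u(\Acal)\big).
\]
By the triangle identity, the source is the bar construction for the usual action of $\Ocal = \Gamma(1)$ on $\Gamma(x)$. The map is a termwise equivalence because $\Gamma$ preserves the action of $n\Pr$. Since $\Gamma$ also preserves geometric realizations, we obtain
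\begin{equation}\label{key}
\Gamma(x) \otimes_\Ocal \Acal = \Gamma(x \otimes R). \tag{$*$}
\end{equation}
On $\Gamma(x) \otimes \Acal$ this equivalence is $\id \otimes e$ followed by $\Gamma(x) \otimes \Gamma(R) \rightarrow \Gamma(x \otimes R)$. Taking $x = 1$ shows that $e$ is an equivalence, which proves (i).

For (ii) take $x = y(X)$. By proposition \ref{proposition free}, the category $\Gamma(x) = L_n\Hom_\Kcal(1,X)$ is generated by the objects $y(s)$ with $s: 1 \rightarrow X$. By hypothesis $\Acal$ is generated by the objects $F(t)$ with $t: 1 \rightarrow 1$. A relative tensor product in $\Vcal_n$ is generated by pure tensors, so the left side of \eqref{key} is generated by the objects $y(s) \otimes F(t)$. The equivalence \eqref{key} sends such an object to $y_R(s) \circ e(F(t)) = y_R(s \circ t)$.
\end{proof}

\section{Construction of \texorpdfstring{$n\Pr_{\Sh}$}{nPrSh}}

We now assemble the tower. Fix $\Ccal$ and $\Sh$ as in theorem \ref{main}, and regard $n\Corr(\Ccal)$ as an $(n+1)$-category whose $(n+1)$-cells are invertible.

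\begin{construction}\label{construction tower}
We set
\[
n\Pr_{\Sh} = \Mod_{R_n}\big(L_{n+1}(n\Corr(\Ccal))\big), \qquad n\Sh^\sharp = y_{R_n},
\]
where the commutative algebras $R_n$ are defined inductively:
\begin{itemize}
\item $R_1$ is given by proposition \ref{proposition base}, for $\Kcal = \Corr(\Ccal)$ and $D = \Sh$.
\item For $n \geq 2$, the algebra $R_n$ is given by proposition \ref{proposition step}, for $\Kcal = n\Corr(\Ccal)$ and
\[
F = (n-1)\Sh^\sharp: \Omega\Kcal = (n-1)\Corr(\Ccal) \rightarrow (n-1)\Pr_{\Sh}.
\]
\end{itemize}
\end{construction}

\begin{proof}[Proof of theorem \ref{main}]
By corollary \ref{corollary modules}, each $n\Pr_{\Sh}$ is a presentable symmetric monoidal $(n+1)$-category, and $n\Sh^\sharp$ is a symmetric monoidal functor whose image generates it. The unit of $n\Pr_{\Sh}$ is atomic, which gives (4) by notation \ref{notation gamma}. Item (1) is proposition \ref{proposition base}. Items (2) and (3) are parts (i) and (ii) of proposition \ref{proposition step}, the hypothesis of (ii) being the generation statement just noted, for $n-1$.
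\end{proof}

\begin{remark}
The same proof applies to any sequence of small symmetric monoidal $n$-categories $\Kcal_n$ with $\Omega\Kcal_{n+1} = \Kcal_n$, provided that the objects of $\Kcal_1$ are dualizable. For correspondences one has $\Hom_{n\Corr(\Ccal)}(1,X) = (n-1)\Corr(\Ccal_{/X})$. So for $n \geq 2$, equation \eqref{key} becomes a formula for the higher sheaf categories $n\Sh(X) = \Gamma(n\Sh^\sharp(X))$:
\[
n\Sh(X) = L_n\big((n-1)\Corr(\Ccal_{/X})\big) \otimes_{L_n((n-1)\Corr(\Ccal))} (n-1)\Pr_{\Sh}.
\]
\end{remark}

\begin{remark}\label{remark weights}
We proved (3) using small conical colimits and tensors with objects of $m\Pr$, where $m = n-1$. Among the tensors, only the one with the arrow $[1]$ is needed. Indeed, $L_m([1])$ is $\kappa$-compact and corepresents the conservative functor $\Mcal \mapsto \Map([1], \Mcal)$ on $\Vcal_m$, so its closure under small colimits is $m\Pr$.

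Conical colimits alone cannot suffice, however the tower is constructed. Let $\Ccal$ be a point and let $\Sh$ take the value $\An$, the category of small anima. If (3) held conically for $n = 2$, then $1\Pr_{\Sh}$ would be the closure of its unit under small colimits. By (1) and (4), every value of $\Gamma$ would then lie in the closure of $\An$ under small colimits in $\Pr$. One such value is $v = \Fun([1]^{\op}, \An)$, because $v$ is dualizable and hence $\Gamma(u(v)) = v \otimes \Gamma(1) = v$. Now the functor $\Set \rightarrow \Set_*$ which adjoins a base point is an equivalence on anima of objects, but not on anima of arrows. It is thus inverted by $\Map_{\Pr}(\An, -)$ and not by $\Map_{\Pr}(v, -)$, a contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AokiLimits} K. Aoki, \emph{Higher presentable categories and limits}, arXiv:2510.13503.

\bibitem{AokiMotives} K. Aoki, \emph{Berkovich $2$-motives and normed ring stacks}, arXiv:2603.01877.

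\bibitem{Deligne} P. Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.

\bibitem{GH} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. \textbf{279} (2015).

\bibitem{Haugseng} R. Haugseng, \emph{Iterated spans and classical topological field theories}, Math. Z. \textbf{289} (2018).

\bibitem{HN} R. Haugseng and T. Nikolaus, \emph{Unfolding of symmetric monoidal $(\infty,n)$-categories}, arXiv:2611.01994.

\bibitem{Heine} H. Heine, \emph{An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action}, Adv. Math. \textbf{417} (2023).

\bibitem{HeineWeighted} H. Heine, \emph{The higher algebra of weighted colimits}, preprint, 2024.

\bibitem{HM} C. Heyer and L. Mann, \emph{6-functor formalisms and smooth representations}, arXiv:2410.13038.

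\bibitem{HinichYoneda} V. Hinich, \emph{Yoneda lemma for enriched $\infty$-categories}, Adv. Math. \textbf{367} (2020).

\bibitem{HinichColimits} V. Hinich, \emph{Colimits in enriched $\infty$-categories and Day convolution}, arXiv:2101.09538.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{RZ} D. Reutter and M. Zetto, \emph{Enriched $\infty$-categories as marked module categories}, arXiv:2501.07697.

\bibitem{RC} J. E. Rodr\'iguez Camargo, \emph{Cartier duality for gerbes of vector bundles}, arXiv:2512.24967.

\bibitem{ScholzeSix} P. Scholze, \emph{Six-functor formalisms}, lecture notes, revised version, lecture V and its appendix.

\bibitem{Gestalten} P. Scholze, \emph{Geometry and higher category theory}, lecture notes on joint work with G. Stefanich, 2025--26.

\bibitem{HSTI} G. Stefanich, \emph{Higher sheaf theory I: Correspondences}, arXiv:2011.03027.

\bibitem{Pres} G. Stefanich, \emph{Presentable $(\infty,n)$-categories}, arXiv:2011.03035.

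\bibitem{St} G. Stefanich, \emph{Categorification of sheaf theory}, arXiv:2511.09553.

\end{thebibliography}

\end{document}
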